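\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\f}{\mathfrak}
\newcommand{\SLt}{\widetilde{SL}_2(\R)}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Bol loops in semi-simple Lie groups of dimension at most nine:
a short proof of a corrected classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of the connected differentiable
Bol loops whose left translations topologically generate a semi-simple Lie
group of dimension at most $9$. The list published by Figula is incomplete, as
an example of G.~P.~Nagy shows. We prove that it is valid, after a correction
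concerning covering groups, exactly when the involution attached to the loop
preserves each simple factor. We also determine all remaining loops; they fall
into five types.
\end{abstract}

\section{Introduction}

A connected differentiable Bol loop is determined by the Lie group $G$
topologically generated by its left translations, the stabilizer $H$ of its
identity, and the set $M\subset G$ of left translations. This description,
developed in \cite{MS} and \cite{NS}, links Bol loops with symmetric spaces.
The basic examples, the \emph{Bruck loops of hyperbolic type}, come from the
Cartan decompositions of non-compact simple Lie groups. For $PSL_2(\R)$ and
$PSL_2(\C)$ they are the hyperbolic plane loop $\HH_2$ and the hyperbolic space
loop $\HH_3$.

The Main Theorem of Figula \cite{F1} says that for semi-simple $G$ with
$\dim G\le 9$ the only isotopism classes are those of direct products of such
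loops and of Scheerer extensions of Lie groups by them, and it names $G$ in each
case. \emph{As printed, that theorem is false, so it can only be proved in a
corrected form.} There are two reasons. First, loops are missing. G.~P.~Nagy
\cite[Example III]{N} constructed a $3$-dimensional Bol loop with
$G=PSL_2(\R)^2$ and pointed out that the list is incomplete. Secondly, for a
Scheerer extension the group $G$ is in general only locally isomorphic to the
product named in \cite{F1}; see the remark in Section~3.

To describe the missing loops, let $I=\SLt$. Let $K$ and $B$ be the connected
subgroups of $I$ belonging to the skew-symmetric and the upper triangular
matrices in $\f{sl}_2(\R)$, and let $P$ be the exponential image of the symmetric
ones. Put $\Delta=\{(x,x^{-1}): x\in I\}$ and consider the following triples.
\[
\begin{array}{c|c|c|c|c}
 & G & H & M & \dim G/H\\ \hline
\mathrm{(E1)} & I^2 & K\times B & \Delta & 3\\
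\mathrm{(E2)} & I^3 & K\times B\times K & \Delta\times P & 5\\
\mathrm{(E3)} & I^3 & \{(u,k,u): u\in I,\ k\in K\} & \Delta\times P & 5\\
\mathrm{(E4)} & I^2\times S & \{(h,\varphi(h)): h\in K\times B\}
   & \Delta\times S & 6\\
\mathrm{(E5)} & I^3 & \{(u,1,u): u\in I\} & \Delta\times I & 6
\end{array}
\]
In (E4) the group $S$ is $SU_2$ or $\SLt$, and $\varphi:K\times B\to S$ is any
continuous homomorphism. In (E5) we also allow $I=SU_2$. A loop is called
\emph{exceptional} if it is defined by one of these triples, or by its image in
$G/\Gamma$ for a central subgroup $\Gamma$ contained in $M$.

\begin{Main}
Let $L$ be a connected differentiable Bol loop which is not a group. Suppose
that the group $G$ topologically generated by its left translations is a
semi-simple Lie group with $\dim G\le 9$. Then exactly one of the following
holds.

\smallskip\noindent
{\rm (a)} $L$ is isotopic to a direct product $L_0$ of Bruck loops of hyperbolic
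type, or to a Scheerer extension of a connected semi-simple Lie group $S$ by
such a product. The possibilities are as follows, where $\dim S=0$ stands for
$L_0$ itself.
\[
\begin{array}{c|l|l|c}
\dim G & L_0 & A & \dim S\\ \hline
3 & \HH_2 & PSL_2(\R) & 0\\ \hline
6 & \HH_2\times\HH_2 & PSL_2(\R)^2 & 0\\
  & \HH_3 & PSL_2(\C) & 0\\
  & \HH_2 & PSL_2(\R) & 3\\ \hline
8 & \text{the complex hyperbolic plane loop} & PSU_{2,1} & 0\\
  & \text{the Bruck loop on } SL_3(\R)/SO_3 & PSL_3(\R) & 0\\ \hline
9 & \HH_2\times\HH_2\times\HH_2 & PSL_2(\R)^3 & 0\\
  & \HH_2\times\HH_3 & PSL_2(\R)\times PSL_2(\C) & 0\\
  & \HH_2 & PSL_2(\R) & 6\\
  & \HH_2\times\HH_2 & PSL_2(\R)^2 & 3\\
  & \HH_3 & PSL_2(\C) & 3
\end{array}
\]
If $\dim S=0$ then $G\cong A$. Otherwise $G$ is locally isomorphic to
$A\times S$, and its isomorphism type is given by formula \eqref{group} below.

\smallskip\noindent
{\rm (b)} $L$ is isotopic to an exceptional loop.

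\smallskip\noindent
Case {\rm (a)} holds if and only if the tangent space $T_1M$ is the sum of its
intersections with the simple ideals of the Lie algebra of $G$. All the loops
listed in {\rm (a)} and {\rm (b)} exist and satisfy the hypotheses.
\end{Main}

The loops in (a) are exactly those listed in \cite{F1}. Nagy's loop is of type
(E1), and (E2) and (E4) arise from (E1) by standard constructions. Type (E5) is a
Scheerer extension of a group by a group. Bol loops built as semi-direct products
have long been studied (cf.\ \cite{GR}), and no novelty is claimed for this one.
We have found neither (E3) nor a completed list in the literature. The recent
classification \cite{FF} concerns the infinitesimal problem in dimension three.

The proof in \cite{F1} compares lists of involutions with lists of subalgebras,
group by group, and relies on earlier classifications of compact and of
$3$-dimensional loops. We use none of these classifications and no result of
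\cite{F1} or \cite{F2}. After splitting off a group factor, we treat the
involution and the stabilizer separately. The vanishing of $\pi_2(G)$, with one
dimension count, shows that the involution is a Cartan involution on each simple
factor which it preserves (Section~4). For a Cartan involution the set $M$ is
contractible, and this leads quickly to $H$ (Section~3). These two steps give
(a). Case (b) needs only the subalgebras of $\f{sl}_2(\R)$ and $\f{su}_2$
(Section~5).

Several ideas come from earlier work. Condition \eqref{trans} below is the basic
test of \cite{F1,F2}. The topological use of $G\approx M\times H$ goes back to
Scheerer \cite{S}, and it appears for fundamental groups in \cite[Lemma 5]{F1}.
Our Lemma~\ref{positive} takes the place of \cite[Lemma 7]{F1}.

\section{Basic facts on Bol loops and their sections}

A loop is a set with a multiplication having an identity, in which all left
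translations $\lambda_x$ and all right translations are bijective. It is a Bol
loop if each $\lambda_x\lambda_y\lambda_x$ is a left translation. It is
differentiable if it is a manifold on which multiplication and both divisions are
smooth. An isotopism between two loops is a triple of bijections satisfying
$\alpha(x)\beta(y)=\gamma(xy)$.

Lie algebras are denoted by gothic letters, $Z(G)$ is the centre of $G$, and
conjugacy in $\f g$ refers to $\Ad G$. A \emph{Bol triple} $(G,H,M)$ consists of
a connected Lie group $G$, a closed subgroup $H$ and a closed submanifold
$M\ni 1$ such that
\begin{itemize}
\item $M^{-1}=M$, and $rMr=M$ for all $r\in M$;
\item the multiplication $M\times H\to G$ is a diffeomorphism.
\end{itemize}
Then $H$ and $M$ are connected. We put $\f m=T_1M$.

Every conjugate of $H$ has the form $rHr^{-1}$ with $r\in M$. The identity
$m\cdot rhr^{-1}=r^{-1}(rmr)h\,r^{-1}$ shows that $(G,rHr^{-1},M)$ is again a Bol
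triple (cf.\ the proof of \cite[Proposition 3.2]{N}). In particular
\begin{equation}\label{trans}
\f g=\f m\oplus \Ad(g)\f h\qquad\text{for all } g\in G.
\end{equation}
Moreover $M$ acts sharply transitively on $G/H$, and $(mH)*x=mx$ defines a
differentiable Bol loop on $G/H$. Conjugating $H$ only moves the base point of
$G/H$ and gives an isotopic loop, so we shall do this freely. If $M$ generates
$G$ and $\f h$ contains no non-zero ideal of $\f g$, then the kernel of the
action on $G/H$ is discrete, hence central. In that case the left translations
generate the group $G/(H\cap Z(G))$.

Conversely, we use the following foundational facts (\cite{MS},
\cite[Sections 1, 5, 6]{NS}). The data $(G,H,M)$ of a connected differentiable
Bol loop form a Bol triple which defines that loop, and
\begin{equation}\label{basic}
\exp\f m\subset M,\qquad [[\f m,\f m],\f m]\subset\f m,\qquad
\f m \text{ generates } \f g .
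\end{equation}
Since $G$ acts faithfully, $\f h$ contains no non-zero ideal of $\f g$.

There are two ways to obtain new triples. If $\Gamma$ is a discrete central
subgroup with $\Gamma M=M$, then the image of $(G,H,M)$ in $G/\Gamma$ is a Bol
triple. If $(G_0,H_0,M_0)$ is a Bol triple and $\varphi:H_0\to S$ is a continuous
homomorphism into a connected Lie group, then
\[
(G_0\times S,\ H_\varphi,\ M_0\times S),\qquad
H_\varphi=\{(h,\varphi(h)):h\in H_0\},
\]
is a Bol triple. It and its loop are called a \emph{Scheerer extension} of $S$ by
$(G_0,H_0,M_0)$, respectively by the loop $G_0/H_0$. We do not require $G_0$ to
act faithfully on $G_0/H_0$.

\begin{Lemma}\label{cover}
Let $(G,H,M)$ be a Bol triple and $\pi:\tilde G\to G$ the universal covering. Let
$\tilde H$ and $\tilde M$ be the components of $1$ in $\pi^{-1}(H)$ and
$\pi^{-1}(M)$. Then $(\tilde G,\tilde H,\tilde M)$ is a Bol triple. Its image in
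$\tilde G/\Gamma$, for a suitable central subgroup $\Gamma\subset\tilde M$,
defines the same loop as $(G,H,M)$.
\end{Lemma}

\begin{proof}
The conditions on $\tilde M$ follow from connectedness. The multiplication
$\tilde M\times\tilde H\to\tilde G$ lifts the diffeomorphism $M\times H\to G$, so
it is a covering, and hence a diffeomorphism. The set
$\Gamma=\tilde M\cap\ker\pi$ is the stabilizer of the component $\tilde M$ in
$\ker\pi$, so it is a group with $\Gamma\tilde M=\tilde M$. If $mh\in\ker\pi$
with $m\in\tilde M$ and $h\in\tilde H$, then $\pi(m)\in M\cap H=1$, so
$m\in\Gamma$. Thus $\pi^{-1}(H)=\Gamma\tilde H$ and
$G/H=\tilde G/\Gamma\tilde H$.
\end{proof}

For an involutory automorphism $\tau$ of $G$ with fixed group $G^\tau$ put
$M_\tau=\{g\tau(g)^{-1}:g\in G\}$. It is classical (cf.\ \cite{L}) that $M_\tau$
is a closed submanifold diffeomorphic to $G/G^\tau$, and that $T_1M_\tau$ is the
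$(-1)$-eigenspace of $\tau$. We call a Bol triple $(G,H,M_\tau)$ \emph{reduced}
if $G$ is simply connected and semi-simple (possibly trivial) and $\tau$ induces
the identity on no simple factor.

\begin{Lemma}\label{reduce}
A Bol triple $(G,H,M)$ which satisfies \eqref{basic}, with $G$ simply connected
and semi-simple, is a Scheerer extension of a simply connected semi-simple group
$S$ (possibly trivial) by a reduced triple $(G_0,H_0,M_\tau)$.
\end{Lemma}

\begin{proof}
The space $\f s=\f m\cap[\f m,\f m]$ satisfies $[\f m,\f s]\subset\f s$, so it is
an ideal. Write $\f g=\f g_0\oplus\f s$ and $G=G_0\times S$. Then
$\f m=\f m_0\oplus\f s$ with $\f m_0=\f m\cap\f g_0$, and
$\f g_0=[\f m_0,\f m_0]\oplus\f m_0$. This is the eigenspace decomposition of an
involution $\tau$ of $G_0$. Since $\f m_0$ generates $\f g_0$, the involution is
the identity on no simple factor.

Let $G\times G$ act on $G$ by $x\mapsto axb^{-1}$. The elements
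$(\exp X,\exp(-X))$, $X\in\f m$, preserve $M$. The vectors $(X,-X)$ generate the
Lie algebra $\{(Y,\tau Y):Y\in\f g_0\}\oplus(\f s\oplus\f s)$, so the
corresponding connected subgroup preserves $M$. Its orbit through $1$ is
$M_\tau\times S$. This is a closed submanifold of $M$ of full dimension, and so
$M=M_\tau\times S$.

Let $p:G\to G_0$ be the projection. Dividing the diffeomorphism $M\times H\to G$
by the left action of $S$, we see that $(m,h)\mapsto m\,p(h)$ is a diffeomorphism
$M_\tau\times H\to G_0$. Hence $p$ maps $H$ isomorphically onto a closed subgroup
$H_0$, the triple $(G_0,H_0,M_\tau)$ is a Bol triple, and $H$ is the graph of a
homomorphism $H_0\to S$.
\end{proof}

We shall need two elementary facts.

\smallskip\noindent
{\bf 2.1} In $\f{sl}_2(\R)$ let $\f k$, $\f p$ and $\f b$ consist of the
skew-symmetric, the symmetric and the upper triangular matrices. A proper
subalgebra is conjugate to $\f k$ or to a subalgebra of $\f b$. Both $\f k$ and
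$\f b$ are their own normalizers. Call an element hyperbolic if the Killing form
is positive on it. Hyperbolic elements with the same value of the Killing form
are conjugate, and each is conjugate to an element of $\f p$.

\smallskip\noindent
{\bf 2.2} The algebra $\f{su}_2$ has no $2$-dimensional subalgebra, and any two
of its elements with the same value of the Killing form are conjugate.

\section{Bruck loops of hyperbolic type and their stabilizers}

Let $G$ be simply connected and semi-simple, with Cartan involution $\theta$ and
Cartan decomposition $\f g=\f k\oplus\f p$. Let $K$ be the connected subgroup
belonging to $\f k$, and put $P=\exp\f p=M_\theta$. The maps $\exp:\f p\to P$ and
$P\times K\to G$ are diffeomorphisms, and $Z(G)\subset K$
\cite[Theorem 6.31]{Kn}. Write $\f k=\f c\oplus\f z$, where $\f c=[\f k,\f k]$
and $\f z$ is the centre of $\f k$. Since $K$ is simply connected,
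$K=C\times\exp\f z$. Here $\exp\f z$ is a vector group, and $C$ is simply
connected and a maximal compact subgroup of $G$.

Thus $(G,K,P)$ is a Bol triple. For non-compact simple $G$ its loop is the Bruck
loop of hyperbolic type (cf.\ \cite[Section 3]{F1}, \cite{KK}). If $G$ is a
product of such groups, we get the direct product of these loops.

There are six real simple Lie algebras of dimension at most $9$:
\[
\begin{array}{c|cccccc}
\f g & \f{su}_2 & \f{su}_3 & \f{sl}_2(\R) & \f{sl}_2(\C) & \f{su}_{2,1}
 & \f{sl}_3(\R)\\ \hline
\dim\f g & 3 & 8 & 3 & 6 & 8 & 8\\
C & SU_2 & SU_3 & 1 & SU_2 & SU_2 & SU_2\\
\dim\f p & 0 & 0 & 2 & 3 & 4 & 5
\end{array}
\]
In the last three columns $\f p$ is a non-trivial irreducible real $\f c$-module.
It is, respectively, the adjoint module, $\C^2$, and the space of traceless
symmetric $3\times3$ matrices.

\begin{Lemma}\label{positive}
Let $U$ be a connected Lie subgroup of $I=\SLt$ with $I=PU$. Then
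$\f u=\f{sl}_2(\R)$, or $\f u$ is conjugate to $\f k$.
\end{Lemma}

\begin{proof}
Otherwise, by {\bf 2.1}, the group $U$ multiplies some non-zero $v\in\R^2$ by
positive scalars. Since $P$ acts by positive definite matrices, we get
$\langle gv,v\rangle>0$ for all $g\in PU$. This fails for an element acting as
$-1$.
\end{proof}

\begin{Prop}\label{stab}
Let $G$ be simply connected and semi-simple with $\dim G\le9$. If $(G,H,P)$ is a
Bol triple, then $H$ is conjugate to $K$.
\end{Prop}

\begin{proof}
A connected Lie group is homotopy equivalent to any of its maximal compact
subgroups, and these are all conjugate \cite{I}. Since $P$ is contractible, $H$
is homotopy equivalent to $G$. So a maximal compact subgroup of $H$ is a closed
manifold homotopy equivalent to $C$, and therefore has the dimension of $C$.
After conjugation we may assume that $C\subset H$. Then
\[
\f h=\f c\oplus\f h',\qquad \f h'=\f h\cap(\f z\oplus\f p),\qquad
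[\f c,\f h']\subset\f h\cap\f p=0 .
\]
Let $\f h_i$ be the projection of $\f h$ to the simple ideal
$\f g_i=\f k_i\oplus\f p_i$. If $\f g_i\not\cong\f{sl}_2(\R)$, then $\f c$
annihilates no non-zero vector of $\f p_i$, and so $\f h_i\subset\f k_i$.

Now let $\f g_i\cong\f{sl}_2(\R)$, and suppose that $\f h_i=\f g_i$. By Levi's
theorem there is an embedding $\f{sl}_2(\R)\to\f h$. Its components in the ideals
not isomorphic to $\f{sl}_2(\R)$ vanish, since they take values in compact
algebras. Its other components are zero or isomorphisms. By {\bf 2.1} the image
of a hyperbolic element is conjugate to an element of $\f p$, which contradicts
\eqref{trans}. So $\f h_i\ne\f g_i$. Projecting $G=PH$ to the $i$-th factor and
applying Lemma~\ref{positive}, we see that $\f h_i$ is conjugate to $\f k_i$.

Conjugating in these factors we obtain $\f h\subset\f k$. The dimensions are
equal, so $H=K$.
\end{proof}

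Let $G_0$ be simply connected and semi-simple without compact factors. Consider a
Scheerer extension of a connected semi-simple group $S$ by $(G_0,K,P)$, given by
$\varphi:K\to S$. The set $P\times S$ generates $G_0\times S$, and the Lie
algebra of $H_\varphi$ contains no non-zero ideal. Hence the left translations
generate the group
\begin{equation}\label{group}
(G_0\times S)\big/\{(z,\varphi(z)): z\in Z(G_0),\ \varphi(z)\in Z(S)\}.
\end{equation}
It is locally isomorphic to $A\times S$, where $A=G_0/Z(G_0)$. It equals
$A\times S$ if $\varphi$ is trivial on $Z(G_0)$, in particular if $S=1$.

\begin{Rem}
The word ``locally'' cannot be dropped. An injective homomorphism
$\varphi:SO_2\to SO_3$ gives a Scheerer extension of $SO_3$ by
$\HH_2=SL_2(\R)/SO_2$ whose left translations generate $SL_2(\R)\times SO_3$.
This group has no direct factor $PSL_2(\R)$, contrary to the description in
\cite{F1}.
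\end{Rem}

\section{Bol loops and involutions of simple Lie groups}

We use three classical facts. Every Lie group has trivial $\pi_2$ (\'E.~Cartan;
see \cite[Chapter V]{BtD} and \cite{I}). Every involution of a semi-simple Lie
algebra commutes with some Cartan involution \cite[Chapter IV]{L}. The fixed
group of a non-trivial involution is $U_1$ for $SU_2$, and $U_2$ or $SO_3$ for
$SU_3$ \cite[Chapter X]{He}; none of these groups is simply connected.

\begin{Prop}\label{cartan}
Let $(G,H,M_\tau)$ be a reduced triple with $\dim G\le9$, and let $G_1$ be a
simple factor preserved by $\tau$. Then $G_1$ is non-compact and $\tau$ induces a
Cartan involution on it.
\end{Prop}

\begin{proof}
We have $M_\tau=M_1\times M'$ with $M_1\approx G_1/G_1^\tau$. From
$G\approx M_1\times M'\times H$ we get $\pi_2(M_1)=0$. The exact sequence
\[
\pi_2(M_1)\to\pi_1(G_1^\tau)\to\pi_1(G_1)=0
\]
then gives $\pi_1(G_1^\tau)=0$.

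Choose a Cartan involution $\theta$ of $G_1$ commuting with $\tau$, and use the
notation of Section~3 for $G_1$. The diffeomorphism
$\f p\times C\times\f z\to G_1$ is $\tau$-equivariant, and $\tau$ acts linearly
on $\f p$ and $\f z$. Hence $\pi_1(C^\tau)=0$. As $C$ is $1$, $SU_2$ or $SU_3$,
it follows that $\tau$ is the identity on $C$. In particular $G_1\ne C$, so $G_1$
is non-compact.

We claim that $\tau$ acts on $\f p$ as a scalar. If
$\f g_1\not\cong\f{sl}_2(\R)$, this holds because the eigenspaces of $\tau$ are
submodules of the irreducible $\f c$-module $\f p$. Let
$\f g_1\cong\f{sl}_2(\R)$, and suppose that $\tau$ has both eigenvalues on the
plane $\f p$. Then $\tau=-1$ on $\f k=[\f p,\f p]$, so $\f m\cap\f g_1$ is the
sum of $\f k$ and a line in $\f p$. The group $K$ fixes $\f k$ and rotates
$\f p$. Hence every element of $\f m+\f g_1$ is conjugate to an element of
$\f m$, and \eqref{trans} gives $\f h\cap(\f m+\f g_1)=0$. This is impossible,
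because $\f m+\f g_1$ is strictly larger than the complement $\f m$ of $\f h$.
The claim follows.

Since $\f p$ generates $\f g_1$ and $\tau$ is not the identity on $\f g_1$, the
scalar is $-1$ and $\tau=\theta$ on $G_1$.
\end{proof}

\section{Bol loops in products of simple Lie groups}

It remains to treat involutions which interchange two simple factors. As
$\dim G\le9$, these factors are $3$-dimensional. We identify both with a group
$I\in\{SU_2,\SLt\}$ in such a way that $\tau(x,y)=(y,x)$. The corresponding
factor of $M_\tau$ is then $\Delta$, and it is preserved when the two factors are
interchanged.

\begin{Lemma}\label{pair}
Let $\f q$ be a $3$-dimensional subalgebra of $\f i\oplus\f i$, no conjugate of
which contains a non-zero element $(X,-X)$. Then, up to conjugation and
interchange of the summands, either $\f q=\f i\oplus0$, or $\f i=\f{sl}_2(\R)$
and $\f q=\f k\oplus\f b$.
\end{Lemma}

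\begin{proof}
The algebra $\f q$ is simple or solvable. If it is simple and not a summand, it
is the graph of an automorphism $\alpha$ of $\f i$. Take $X\ne0$, hyperbolic if
$\f i=\f{sl}_2(\R)$. By {\bf 2.1} and {\bf 2.2} the element $\alpha X$ is
conjugate to $-X$, a contradiction.

If $\f q$ is solvable, both its projections are proper subalgebras, and one of
them is $2$-dimensional. So $\f i=\f{sl}_2(\R)$, and after conjugation each
projection equals $\f k$ or lies in $\f b$. They cannot both lie in $\f b$, for
then $\f q$ would meet the plane $\{(X,-X):X\in\f b\}$ non-trivially in the
$4$-dimensional space $\f b\oplus\f b$. Hence they are $\f k$ and $\f b$, and
$\f q$ is their sum.
\end{proof}

\begin{Prop}\label{swap}
In Lemma~\ref{reduce} suppose that $\dim G\le9$, that $\f h$ contains no non-zero
ideal of $\f g$, and that $\tau$ interchanges two simple factors of $G_0$. Then,
after conjugating $H$, the triple $(G,H,M)$ is isomorphic to one of
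{\rm (E1)--(E5)}.
\end{Prop}

\begin{proof}
Let first $G_0=I^2$, so that $\dim S\in\{0,3\}$. By \eqref{trans} and
Lemma~\ref{pair} we may take $H_0=K\times B$ or $H_0=I\times1$. The first case
gives (E1) or (E4). In the second case $\varphi:I\to S$ is non-trivial, since
$\f h$ contains no non-zero ideal. So $\varphi$ is an isomorphism, and we have
(E5).

Otherwise $S=1$ and $G=I^2\times G_3$ with $\dim G_3=3$. By
Proposition~\ref{cartan} we have $G_3=\SLt$ and $M=\Delta\times P$, so
$\dim\f h=4$. By Lemma~\ref{positive} we may assume that the projection $\f h_3$
of $\f h$ to $\f g_3$ is $\f k$ or $\f g_3$. Let
$\f q=\f h\cap(\f i\oplus\f i)$ be the kernel of this projection.

If $\f h_3=\f k$, then $\dim\f q=3$. As $\f q$ is not an ideal of $\f g$,
Lemma~\ref{pair} allows us to take $\f q=\f k\oplus\f b$. This algebra is its own
normalizer in $\f i\oplus\f i$, and it is an ideal of $\f h$. Hence
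$\f h\subset\f k\oplus\f b\oplus\f k$. The dimensions are equal, and we have
(E2).

If $\f h_3=\f g_3$, then $\f q$ is spanned by one vector $(Y_1,Y_2,0)$. By Levi's
theorem
\[
\f h=\{(\alpha_1X,\alpha_2X,X):X\in\f g_3\}\oplus\f q ,
\]
where each $\alpha_j:\f g_3\to\f i$ is zero or an isomorphism. The simple summand
centralizes the line $\f q$, so $\alpha_j\ne0$ implies $Y_j=0$. The $\alpha_j$
are not both zero, since $\f h\cap\f m=0$. We may therefore assume that
$\alpha_1\neq0$. Then $Y_1=0$, hence $Y_2\ne0$, hence $\alpha_2=0$. Identify the
first two factors with $G_3$ by means of $\alpha_1$. Then
\[
H=\{(u,y,u):u\in I,\ y\in U\},\qquad U=\exp\R Y_2 .
\]
For $g\in I$ write $(1,1,g)=(x,x^{-1},p)(u,y,u)$ according to $G=MH$. We find
$y=x=u^{-1}$ and $g=py^{-1}$. Thus $I=PU$, and $U$ is conjugate to $K$ by
Lemma~\ref{positive}. Conjugating $H$ in the second factor gives (E3).
\end{proof}

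\begin{Prop}\label{exist}
The triples {\rm (E1)--(E5)} are Bol triples. The left translations of an
exceptional loop generate a group locally isomorphic to the group $G$ of its
triple.
\end{Prop}

\begin{proof}
The conditions $M^{-1}=M$ and $rMr=M$ are clear. We must show that each element
of $G$ factors uniquely and smoothly as an element of $M$ times an element of
$H$.

For (E1) this is the argument of \cite[Proposition 3.2]{N}. The equation
$(g_1,g_2)=(xk,x^{-1}b)$ means that $x=g_1k^{-1}$ and $kg_1^{-1}b=g_2$. Write
$g_1^{-1}=k_1b_1$ and $g_2=k_2b_2$ in the Iwasawa decomposition $I=KB$. The only
solution is $k=k_2k_1^{-1}$, $b=b_1^{-1}b_2$.

The triple (E2) is the direct product of (E1) with $(I,K,P)$, and (E4) is a
Scheerer extension by (E1). The triple (E5) is a Scheerer extension by
$(I^2,I\times1,\Delta)$, which is evidently a Bol triple.

For (E3) the equation $(g_1,g_2,g_3)=(xu,x^{-1}k,pu)$ means that
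\[
x=kg_2^{-1},\qquad u=g_2k^{-1}g_1,\qquad g_3g_1^{-1}=p\,g_2k^{-1}.
\]
Write $g_2=rk_0$ with $r\in P$ and $k_0\in K$. The last equation becomes
$rg_3g_1^{-1}=(rpr)(k_0k^{-1})$. So the Cartan decomposition of $rg_3g_1^{-1}$
determines $p$ and $k$ uniquely and smoothly.

In all five cases $M$ generates $G$, the algebra $\f h$ contains no non-zero
ideal, and $\Gamma M=M$ for every central subgroup $\Gamma\subset M$. The second
assertion now follows from Section~2.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Pass to the simply connected triple of $L$ by Lemma~\ref{cover}. By
Lemma~\ref{reduce} it is a Scheerer extension of a group $S$ by a reduced triple
$(G_0,H_0,M_\tau)$. Here $G_0\ne1$, since $L$ is not a group. The space $\f m$ is
the sum of its intersections with the simple ideals exactly when $\tau$ preserves
every simple factor of $G_0$.

Suppose that it does. By Proposition~\ref{cartan} the group $G_0$ has no compact
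factor, and $\tau$ is a Cartan involution. By Proposition~\ref{stab} we may take
$H_0=K$. The central subgroup $\Gamma\subset P\times S$ of Lemma~\ref{cover} lies
in $S$, because $P\cap Z(G_0)=1$. Hence $L$ is isotopic to a Scheerer extension
of $S/\Gamma$ by the loop $L_0$ of $(G_0,K,P)$, and $G$ is given by \eqref{group}
with $S/\Gamma$ in place of $S$. The simple factors of $G_0$ have dimension $3$,
$6$ or $8$, and $\dim G_0+\dim S\le9$. This yields the table in (a).

If $\tau$ interchanges two simple factors, then Proposition~\ref{swap} and
Lemma~\ref{cover} give (b).

The listed loops exist by Section~3 and Proposition~\ref{exist}. None of them is
a group, since in each case the stabilizer has positive dimension.

Finally, we show that (a) and (b) exclude each other. Let $(\alpha,\beta,\gamma)$
be an isotopism from an exceptional loop, with group $G$ and left translations
$M$, to a loop listed in (a), with group $G'$ and left translations $M'$. From
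$\lambda'_{\alpha(x)}=\gamma\lambda_x\beta^{-1}$ we obtain
$M'=\gamma Mm^{-1}\gamma^{-1}$ for some $m\in M$, and hence
$G'=\gamma G\gamma^{-1}$. Let $N$ be the image in $G$ of the first factor $I$. In
each of (E1)--(E5), the first component of a left translation is determined by
the second, and the centre is countable. So $N\cap Mm^{-1}$ is countable. On the
other hand, the normal subgroup $\gamma N\gamma^{-1}$ of $G'$ is not central, so
it contains a simple factor of $G'$. Every such factor contains uncountably many
elements of $M'$. This is a contradiction.
\end{proof}

\begin{Rem}
Type (E5) contains a compact loop, namely $SO_3\times SO_3$ with the
multiplication
\[
(a,c)*(b,d)=(ab,\ c\,a^{-1}da).
\]
Its left translations are the maps $(b,d)\mapsto(ab,yda)$ with $a,y\in SO_3$, and
they generate $SO_3\times SO_3\times SO_3$. So the exclusion of compact groups in
\cite[Proposition 4]{F1} also fails.
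\end{Rem}

\end{document}
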